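# The elliptic multinomial theorem with infinitely many parameters: a classification, walks of type C, and a quadratic summation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Schlosser's elliptic multinomial theorem to a product formula that depends on an arbitrary sequence of parameters. We also prove a converse: within a natural class of difference operators, no other products have factorized coefficients. In particular, Schlosser's algebra lies in a one-parameter family, exactly two members of which have a multinomial theorem. From these two we obtain a new quadratic summation of type A, multivariable elliptic Chaundy–Bullard identities, and a lattice path proof of Rosengren's type C Frenkel–Turaev summation. The last answers a question of Schlosser.

## 1. Introduction

Fix $0<|p|<1$ and $q\in\mathbb C^\times$ with $q^m\notin p^{\mathbb Z}$ for all $m\ge1$. The function $\theta(x)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x)$ has simple zeros at $p^{\mathbb Z}$ and satisfies
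$$\theta(1/x)=\theta(px)=-\theta(x)/x. \tag{1.1}$$
Put $(a)_k=\prod_{s=0}^{k-1}\theta(aq^s)$ and $(a;q^2)_k=\prod_{s=0}^{k-1}\theta(aq^{2s})$. Several arguments denote a product, and $ab^\pm$ stands for the two arguments $ab,\ a/b$.

Let $r\ge2$, $z=(z_1,\dots,z_r)$ and $Z=z_1\cdots z_r$. For $k\in\mathbb N^r$, where $\mathbb N=\{0,1,\dots\}$, write $|k|=\sum k_i$ and $zq^k=(z_iq^{k_i})_i$. All functions are meromorphic on $\mathbb C^\times$ or $(\mathbb C^\times)^r$.

### 1.1 Known results

Schlosser [S, Theorem 4.1] expanded $(X_1+\dots+X_r)^n$ in an algebra of elliptic commuting variables, and found that the coefficients factorize. By convolution he obtained a lattice path proof of Rosengren's type A summation [R1, Theorem 5.1]. I know of no later strengthening of this theorem.

There are two closely related results.

- Hoshi, Katori, Koornwinder and Schlosser [HKKS] found a two-dimensional path model that gives another binomial theorem and an elliptic Chaundy–Bullard identity.
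- Ito and Noumi [IN, Theorem 2.1] evaluated their $BC_n$ interpolation functions, which are sums over words, at a geometric progression. This evaluation can be read as a second multinomial theorem.

The summations of types C and D [R1] and of Gustafson–Rakha type [R2] have analytic proofs; see the survey [RW]. Quadratic summations on root systems are given in [RS].

In [S, Remark 5.3], Schlosser asks for a higher rank version of the theorem in [HKKS], and asks which summation its convolution gives. He also asks whether other summations, in particular that of type C, have lattice path interpretations.

### 1.2 New results

Let $T_i$ be the shift $z_i\mapsto qz_i$, and let $T^k=T_1^{k_1}\cdots T_r^{k_r}$. For functions $\varphi,g$ of one variable $w$, put
$$\partial_i=\frac1{\prod_{j\ne i}\theta(z_i/z_j)}\,T_i,\qquad D[\varphi]=\sum_{i=1}^r\varphi(z_i)\,\partial_i,\qquad g^{(k)}=\prod_{i=1}^r\prod_{s=0}^{k_i-1}g(z_iq^s).$$
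With $\Delta(z)=\prod_{i<j}z_j\theta(z_i/z_j)$ and $n=|k|$, define
$$K_k=\frac{\Delta(zq^k)}{\Delta(z)}\frac{(q)_n}{\prod_{i,j}(qz_i/z_j)_{k_i}}=\frac{(q^{-n})_n}{\prod_{i,j}(q^{-k_j}z_i/z_j)_{k_i}},\qquad M_n[g]=\sum_{|k|=n}K_k\,g^{(k)}\,T^k. \tag{1.2}$$
The two forms of $K_k$ agree by [R1, (3.8)].

Call a function of $z$ a *product* if it equals $f_1(z_1)\cdots f_r(z_r)$ times finitely many factors $\theta(cz_i/z_j)^{\pm1}$ with $i\ne j$. Here the $f_i$ are arbitrary nonzero meromorphic functions. Schlosser's coefficients have this shape in his variables.

**Theorem 1.**

(a) *Let $g_1$ be any nonzero function and let $\lambda_1,\lambda_2,\ldots\in\mathbb C^\times$ be arbitrary. Put $\varphi_1=g_1$ and*
$$g_{m+1}(w)=g_m(w)\frac{\theta(\lambda_mw)}{\theta(q\lambda_mw)},\qquad \varphi_{m+1}(w)=g_m(w)\frac{\theta(q^{-m}\lambda_mw)}{\theta(q\lambda_mw)}. \tag{1.3}$$
*Then, for every $n\ge 1$,*
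$$D[\varphi_1]\,D[\varphi_2]\cdots D[\varphi_n]=M_n[g_n].$$

(b) *Conversely, let $\varphi_1,\varphi_2,\dots$ be any nonzero meromorphic functions. Suppose that, for each $m\ge1$, the coefficient of $T_1^mT_2$ in $D[\varphi_1]\cdots D[\varphi_{m+1}]$ is a product. Then, up to constant factors, the $\varphi_m$ are as in* (a).

Schlosser's theorem is the case where $(\lambda_m)$ is geometric with ratio $q^{-1}$. The Ito–Noumi evaluation is the case of ratio $q$. The next theorem shows why these two are distinguished.

For $t\in\mathbb C^\times$, let $\mathcal A_t$ be the algebra generated by $X_1,\dots,X_r$ and the functions of $a=(a_1,\dots,a_r)$, with relations
$$X_jX_i=\omega(a_i,a_j)X_iX_j\quad(i<j),\qquad X_if(a)=f(ta_1,\dots,ta_i/q,\dots,ta_r)X_i,$$
where
$$\omega(a,b)=q\,\frac{\theta(aq^3,bq,a/(bq))}{\theta(aq,bq^3,aq/b)}.$$
Schlosser's relations are the case $t=q^2$.

**Theorem 2.** *In $\mathcal A_t$, write $(X_1+\dots+X_r)^n=\sum_{|k|=n}c_k(a)X_1^{k_1}\cdots X_r^{k_r}$. The $c_k$ are products for all $k$ if and only if $t\in q^2p^{\mathbb Z}$ or $t\in q^{-1}p^{\mathbb Z}$. With $\kappa_i=k_1+\dots+k_{i-1}$,*
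$$c_k=\frac{(q)_n}{\prod_i(q)_{k_i}}\prod_{i<j}\frac{(q^{1-k_i}a_i/a_j)_{k_j}}{(qa_i/a_j)_{k_j}}\times
\begin{cases}\displaystyle\prod_i\frac{(a_iq^{1+n-k_i})_{k_i}}{(a_iq^{1+2\kappa_i})_{k_i}},&t=q^2,\\[3mm]
\displaystyle\prod_i\frac{(q^{\kappa_i-3}/a_i)_{2k_i}}{(q^{-3}/a_i,\ q^{n-3}/a_i)_{k_i}},&t=q^{-1}.\end{cases}$$

The second algebra leads to the following summation. It appears to be new; it differs from those in [R2, RS, RW].

**Theorem 3.** *For $\varepsilon=\pm1$ and $n\ge0$,*
$$\sum_{|k|=n}\frac{\Delta(zq^k)}{\Delta(z)}\prod_{i<j}(z_iz_j)_{k_i+k_j}\prod_{i=1}^r\frac{(z_i^2;q^2)_{k_i}\,(\varepsilon q^{1-n}z_i/Z)_{k_i}}{(\varepsilon Zz_i)_{k_i}\prod_{j}(qz_i/z_j)_{k_i}}
=q^{-\binom n2}\frac{(Z^2;q^2)_n}{(q)_n}\prod_{i=1}^r\frac{(\varepsilon Z/z_i)_n}{(\varepsilon Zz_i)_n}.$$

Two further results are stated below.

- **Theorem 6** extends Theorem 3, and the summations of types A, D and Gustafson–Rakha, from a simplex to the boundary of any finite order ideal in $\mathbb N^r$.
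- **Theorem 7** identifies each term of the type C summation, after normalization, with the total weight of a set of walks in $\mathbb Z^r$ with steps $\pm e_i$. This is the kind of walk that Schlosser suggested.

The partial fraction step in the proof of Theorem 1(a) is the one used in the inductions of [R1, R2, IN, S]. What is new in Theorem 1 is the free parameter at every step, and the converse. In Theorem 2 the new assertion is the classification. Schlosser also asks about the partition-indexed binomial coefficients of Rains and of Coskun and Gustafson. These, and the associated Selberg-type sums, are not treated here.

## 2. Proof of Theorem 1

We use Weierstrass' identity in the form [R2, (2.2)]: if $\lambda=\alpha_1\cdots\alpha_{r+1}\,y_1\cdots y_r$, then
$$\sum_{i=1}^r\frac{\prod_{l=1}^{r+1}\theta(\alpha_ly_i)}{\theta(\lambda y_i)\prod_{j\ne i}\theta(y_i/y_j)}=\frac{\prod_{l=1}^{r+1}\theta(\lambda/\alpha_l)}{\prod_{j=1}^r\theta(\lambda y_j)}. \tag{2.1}$$

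Since $\Delta$ is antisymmetric, the first form of $K_k$ gives
$$\frac{K_{l+e_i}}{K_l}=\frac{\theta(q^{|l|+1})}{\prod_j\theta(qy_i/z_j)}\prod_{j\ne i}\frac{\theta(qy_i/y_j)}{\theta(y_i/y_j)},\qquad y=zq^l. \tag{2.2}$$
Let $g$ and $\rho$ be any functions, and let $|k|=m+1$. By (2.2) with $l=k-e_i$, the coefficient of $T^k$ in $M_m[g]\,D[g\rho]$ is
$$\frac{K_k\,g^{(k)}}{\theta(q^{m+1})}\sum_{i=1}^r\rho(y_i/q)\frac{\prod_j\theta(y_i/z_j)}{\prod_{j\ne i}\theta(y_i/y_j)},\qquad y=zq^k. \tag{2.3}$$
The terms with $k_i=0$ vanish, as they should.

### Part (a)

We have $D[\varphi_1]=M_1[g_1]$. For the induction step, take $g=g_m$ and $\rho(w)=\theta(q^{-m}\lambda w)/\theta(q\lambda w)$, where $\lambda=\lambda_m$.

Apply (2.1) with $\alpha_j=1/z_j$ for $j\le r$ and $\alpha_{r+1}=\lambda q^{-m-1}$. The sum in (2.3) becomes $\theta(q^{m+1})\prod_j\theta(\lambda z_j)/\theta(\lambda y_j)$. By telescoping, (2.3) then equals $K_k\,g_{m+1}^{(k)}$. ∎

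### Part (b)

Put $g_1=\varphi_1$. Suppose that $\varphi_1,\dots,\varphi_m$ are as in (a), after rescaling by constants. Put $\rho=\varphi_{m+1}/g_m$. We must show that $\rho$ is a constant multiple of $\theta(q^{-m}\lambda w)/\theta(q\lambda w)$ for some $\lambda$.

Take $k=(m,1,0,\dots,0)$ in (2.3), and put $u=q^{m-1}z_1$ and $v=z_2$. Only $i=1,2$ contribute, and the factors with $j\ge3$ cancel. The sum equals $E(u,v)/\theta(v/u)$, where
$$E(u,v)=\theta(q)\,\rho(v)\,\theta(q^mv/u)+q\,\theta(q^m)\,\rho(u)\,\theta(v/(qu)).$$
Since $K_kg_m^{(k)}$ is a product, the hypothesis says that $E$ is a product. Fixing generic $z_3,\dots,z_r$ and using (1.1), we get
$$E(u,v)=C(u)\,G(v)\,S(v/u), \tag{2.4}$$
where $S(x)$ is a finite product of factors $\theta(cx)^{\pm1}$.

*Step 1: we may take $S=\theta$.* Fix $x_0\in\mathbb C^\times$. For generic $u$, the function $E(u,\cdot)$ is holomorphic at $x_0u$, and $C(u)G(x_0u)$ is finite and nonzero. Hence $S$ has no poles.

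Each denominator factor of $S$ therefore cancels against a numerator factor, up to a monomial. Absorb these monomials into $C$ and $G$. Then $S$ is a product of $e\ge0$ theta functions, so $S(px)=\gamma x^{-e}S(x)$ for a constant $\gamma$. Also $S(1)=0$, because $E(u,u)=0$ by (1.1).

Now let $x\in qp^{\mathbb Z}$. The second term of $E$ vanishes at both $(v/x,v)$ and $(v/x,pv)$. The first term does not vanish there for generic $v$, because $q^{m+1}\notin p^{\mathbb Z}$. Dividing the two corresponding instances of (2.4) gives
$$\frac{\rho(pv)\,G(v)}{\rho(v)\,G(pv)}=-q^mx\,\frac{S(px)}{S(x)}=-q^m\gamma\,x^{1-e}. \tag{2.5}$$
The left side does not depend on $x$. Comparing $x=q$ with $x=pq$ gives $e=1$. Since $S(1)=0$, we may take $S=\theta$ after absorbing another monomial. Then $\gamma=-1$.

*Step 2: $\rho/G$ has a pole.* By (2.5), the function $h=\rho/G$ satisfies $h(pv)=q^mh(v)$. If $h$ were holomorphic on $\mathbb C^\times$, its Laurent coefficients would satisfy $(p^j-q^m)h_j=0$. This would force $h=0$. So $h$ has a pole $v_0\in\mathbb C^\times$.

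*Step 3: the pole determines $\rho$.* Equation (2.4) now reads
$$\theta(q)\,h(v)\,\theta(q^mv/u)+q\,\theta(q^m)\,\rho(u)\,\frac{\theta(v/(qu))}{G(v)}=C(u)\,\theta(v/u).$$
For generic $u$, the right side is holomorphic at $v=v_0$, and the theta functions on the left are nonzero there. So $1/G$ has a pole at $v_0$ of the same order as $h$.

Comparing leading Laurent coefficients gives
$$\alpha\,\theta(q^mv_0/u)+\beta\,\rho(u)\,\theta(v_0/(qu))=0,$$
with nonzero constants $\alpha,\beta$ independent of $u$. By (1.1), $\rho$ has the required form with $\lambda=1/v_0$. ∎

## 3. The two stationary solutions

We use the following path interpretation. The coefficient of $T^k$ in
$$\Big(\sum_if_{1,i}(z)T_i\Big)\cdots\Big(\sum_if_{n,i}(z)T_i\Big)$$
is the total weight of the lattice paths from $0$ to $k$. Here an $m$-th step $l\to l+e_i$ has weight $f_{m,i}(zq^l)$, and the weight of a path is the product of its step weights.

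Call a sequence $(\varphi_m)$ *factorizing* if every coefficient of every $D[\varphi_1]\cdots D[\varphi_n]$ is a product. Multiplying all $\varphi_m$ by one function $F$ multiplies the coefficient of $T^k$ by $F^{(k)}$, so it preserves this property. So does rescaling $w$.

**Proposition 4.** *All tails $(\varphi_j,\varphi_{j+1},\dots)$, $j\ge1$, are factorizing if and only if, up to constant factors, one of the following holds for some function $F$ and constant $c$:*
$$\begin{aligned}
\text{(I)}\quad&\varphi_m=F(w)\,\theta(cq^{1-2m}w),&&\text{with }\ g_n=F(w)\,\theta(cq^{-n}w);\\
\text{(II)}\quad&\varphi_m=F(w)/\theta(cq^{m-1}w,cq^mw),&&\text{with }\ g_n=F(w)/\theta(cw,cq^nw).
\end{aligned}$$

*Proof.* These are the cases $\lambda_m=cq^{-m-1}$ and $\lambda_m=cq^m$ of (1.3). Each family is closed under taking tails.

For the converse, write $\propto$ for equality up to a constant factor, and $\equiv$ for equality modulo $p^{\mathbb Z}$. Theorem 1(b), applied to the tail starting at $\varphi_m$, gives a number $\mu_m$ with
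$$\frac{\varphi_{m+1}}{\varphi_m}\propto\frac{\theta(\mu_mw/q)}{\theta(q\mu_mw)}. \tag{3.1}$$
Applied to the whole sequence, it gives $\mu_1\equiv\lambda_1$ and, for $m\ge2$,
$$\frac{\varphi_{m+1}}{\varphi_m}\propto\frac{\theta(q^{-m}\lambda_mw,\ \lambda_{m-1}w)}{\theta(q\lambda_mw,\ q^{1-m}\lambda_{m-1}w)}.$$
By (3.1), a zero of this quotient must cancel a pole. This can happen in only two ways:

- $\lambda_m\equiv q\lambda_{m-1}$, and then $\mu_m\equiv\lambda_m$;
- $\lambda_m\equiv\lambda_{m-1}/q$, and then $\mu_m\equiv q^{1-m}\lambda_m$.

Taking $m=2,3$, we find that $(\mu_2/\mu_1,\ \mu_3/\mu_2)$ is congruent to one of
$$(q,q),\qquad(q,q^{-3}),\qquad(q^{-2},q^2),\qquad(q^{-2},q^{-2}).$$
The same list applies to every tail. So each ratio $\mu_{m+1}/\mu_m$ occurs as a first entry, and is congruent to $q$ or $q^{-2}$. This excludes the two middle pairs, and hence all the ratios are congruent.

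Thus $\mu_m\equiv cq^{-2m}$ for all $m$, or $\mu_m\equiv cq^m$ for all $m$. By (3.1), these cases give (I) and (II). ∎

### Proof of Theorem 2

Put $z_i=1/a_i$ and define
$$\varphi_1=1,\qquad \frac{\varphi_{m+1}}{\varphi_m}=\rho_m(w)=\frac{\theta(t^{1-m}w/q^3)}{\theta(t^{1-m}w/q)}.$$
Identify words in the $X_i$ with lattice paths, weighted as in $D[\varphi_1]\cdots D[\varphi_n]$.

Consider two words that differ only in positions $m,m+1$. Suppose the first has $X_jX_i$ there and the second has $X_iX_j$, with $i<j$. Let $l$ be the point reached after $m-1$ steps, and let $y=zq^l$. The ratio of their weights is
$$q\,\frac{\rho_m(y_i)\,\theta(y_j/(qy_i))}{\rho_m(y_j)\,\theta(qy_j/y_i)}=\omega(t^{m-1}/y_i,\ t^{m-1}/y_j).$$
This is exactly the factor obtained in $\mathcal A_t$ by making the exchange and moving $\omega$ to the left.

So each word reduces to the ordered monomial times the ratio of its weight to the weight of the ordered path. This ratio does not depend on the order of the exchanges. Normal forms are therefore well defined, by the diamond lemma as in [S, Proposition 3.2]. Moreover, $c_k$ is the coefficient of $T^k$ in $D[\varphi_1]\cdots D[\varphi_n]$, divided by the weight of the ordered path. That weight is
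$$\frac{\prod_i\prod_{s=0}^{k_i-1}\varphi_{\kappa_i+s+1}(z_iq^s)}{\prod_{i<j}(z_i/z_j)_{k_i}(q^{-k_i}z_j/z_i)_{k_j}}. \tag{3.2}$$

Since (3.2) is a product, all $c_k$ are products exactly when $(\varphi_m)$ is factorizing. We have $\varphi_{m+1}(w)=\varphi_2(w)\varphi_m(w/t)$, so in that case all tails are factorizing too. Here $\mu_{m+1}/\mu_m\equiv t^{-1}$. By Proposition 4, the sequence is factorizing exactly when $t\equiv q^2$ or $t\equiv q^{-1}$.

It remains to compute $c_k$. We use
$$\frac{(q^{-n})_n}{\prod_i(q^{-k_i})_{k_i}}=\frac{q^{-\sum_{i<j}k_ik_j}\,(q)_n}{\prod_i(q)_{k_i}},\qquad \frac{(u)_{k_i}}{(q^{-k_j}u)_{k_i}}=q^{k_ik_j}\frac{(q^{1-k_i}/u)_{k_j}}{(q/u)_{k_j}}.$$
By these identities and the second form in (1.2), $K_k$ times the denominator of (3.2) is the factor before the brace in Theorem 2. The remaining factor is
$$\prod_i\prod_{s=0}^{k_i-1}\frac{g_n(z_iq^s)}{\varphi_{\kappa_i+s+1}(z_iq^s)},$$
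in which $F$ cancels.

For $t=q^{-1}$ we are in case (II) with $c=q^{-3}$, and the stated formula follows at once. For $t=q^2$ we are in case (I) with $c=1$. The stated formula then follows by applying (1.1) to every factor. The powers of $q$ cancel because $\sum_{m=0}^{n-1}(2m+1-n)=0$. ∎

**Remark.** For $r=2$, the substitution $(a_1,a_2)\mapsto(q^{-4}/a_2,\,q^{-4}/a_1)$ exchanges the two algebras. For $r\ge3$ the path models differ. Indeed, moving $\omega(a_1,a_2)$ past $X_3^m$ gives an elliptic function of $q^m$. For generic $a$ it has order $8$ when $t=q^2$, and order $2$ when $t=q^{-1}$.

### Convolution

Split a product of $n=n_1+n_2$ factors after the first $n_1$, and divide all the functions by $g_n$. In both cases of Proposition 4 the result is
$$M_{n_1}\!\left[\frac{\theta(q^{n_2}\lambda w)}{\theta(\lambda w)}\right]M_{n_2}\!\left[\frac{\theta(q^{-n_1}\lambda w)}{\theta(\lambda w)}\right]=M_n[1]. \tag{3.3}$$
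Here $\lambda=cq^{-n}$ in case (I), and $\lambda=cq^{n_1}$ in case (II).

In case (I) this is the convolution of [S, Theorem 5.1], shown there to be equivalent to Rosengren's type A summation. So convolution gives the same summation in both cases. To reach other summations, we normalize the step weights so that they add up to $1$.

## 4. Four walks and their summations

Before the $m$-th step of any path, the product of the current coordinates is $Zq^{m-1}$. The coefficient identities above hold for every $c$, so $c$ may depend on the starting point $z$. This gives two formulas for powers:
$$\Big(\sum_i\theta(cZ^2/z_i)\,\partial_i\Big)^n=\sum_{|k|=n}K_k\prod_i(cZ^2q^{n-k_i}/z_i)_{k_i}\,T^k, \tag{4.1}$$
$$\Big(\sum_i\prod_{j\ne i}\theta(cZz_j)\,\partial_i\Big)^n=\sum_{|k|=n}K_k\prod_i(cZq^{k_i}z_i)_{n-k_i}\,T^k. \tag{4.2}$$

To get (4.1), take $F=1/w$ in (I). By (1.1),
$$\varphi_m=-cq^{1-2m}\,\theta(q^{2m-1}/(cw)),\qquad g_n=-cq^{-n}\,\theta(q^n/(cw)).$$
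The constants cancel, since $\prod_{m=1}^nq^{1-2m}=q^{-n^2}$. Now replace $c$ by $q/(cZ^2)$.

To get (4.2), take $F=1$ in (II) and replace $c$ by $cZ$. Multiply the weight of each step $l\to l+e_i$ by $H(l+e_i)/H(l)$, where $H(l)=\prod_j(cZz_j)_{|l|+l_j}$. With $y=zq^l$ and $Y=Zq^{|l|}$, this ratio is $\theta(cqYy_i)\prod_j\theta(cYy_j)$. So the new step weights are those on the left of (4.2). The total weight is multiplied by $H(k)$, and
$$\frac{H(k)}{\prod_i(cZz_i,\ cq^nZz_i)_{k_i}}=\prod_i(cZq^{k_i}z_i)_{n-k_i}.$$

We now define four systems of step weights $\pi_i(z)$ and coefficients $P_k(z)$. Throughout, $n=|k|$ and $\Pi_k=\prod_{i<j}(z_iz_j)_{k_i+k_j}$.

**Type A.** With $c=\alpha_1\cdots\alpha_{r+1}$,
$$\pi_i=\prod_{j\ne i}\frac{\theta(cZz_j)}{\theta(z_i/z_j)}\prod_{l=1}^{r+1}\frac{\theta(\alpha_lz_i)}{\theta(cZ/\alpha_l)},\qquad
P_k=K_k\prod_i(cZq^{k_i}z_i)_{n-k_i}\prod_{l=1}^{r+1}\frac{\prod_i(\alpha_lz_i)_{k_i}}{(cZ/\alpha_l)_n}.$$

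**Type D.** With $c,\alpha_1,\dots,\alpha_{r-1}$ arbitrary,
$$\pi_i=\prod_{j\ne i}\frac{\theta(cZz_j^\pm)}{\theta(z_iz_j^\pm)}\prod_{l=1}^{r-1}\frac{\theta(z_i\alpha_l^\pm)}{\theta(cZ\alpha_l^\pm)},\qquad
P_k=\frac{K_k}{\Pi_k}\prod_i(cZq^{k_i}z_i,\ cZ/z_i)_{n-k_i}\prod_{l=1}^{r-1}\frac{\prod_i(z_i\alpha_l^\pm)_{k_i}}{(cZ\alpha_l^\pm)_n}.$$

**Type Q.** With $\varepsilon=\pm1$,
$$\pi_i=-\frac{\varepsilon z_i\,\theta(z_i^2)}{Z\,\theta(Z^2)}\prod_{j\ne i}\frac{\theta(z_iz_j,\ \varepsilon Zz_j)}{\theta(z_i/z_j,\ \varepsilon Z/z_j)},$$
$$P_k=\frac{(-\varepsilon/Z)^n\,K_k\,\Pi_k}{q^{\binom n2}(Z^2;q^2)_n}\prod_iz_i^{k_i}q^{\binom{k_i}2}(z_i^2;q^2)_{k_i}\frac{(\varepsilon Zq^{k_i}z_i)_{n-k_i}}{(\varepsilon Z/z_i)_{n-k_i}}.$$

**Type G.** Let $B=b_1b_2b_3$. Put $(d_1,\dots,d_4)=(b_1,b_2,b_3,B)$ if the number of variables is odd, and $(d_1,\dots,d_4)=(1,b_1b_2,b_1b_3,b_2b_3)$ if it is even. Then
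$$\pi_i=\frac{\theta(b_1z_i,b_2z_i,b_3z_i,BZ^2/z_i)}{\theta(d_1Z,d_2Z,d_3Z,d_4Z)}\prod_{j\ne i}\frac{\theta(z_iz_j)}{\theta(z_i/z_j)},$$
$$P_k=K_k\,\Pi_k\,\frac{\prod_i(b_1z_i,b_2z_i,b_3z_i,BZ^2q^{n-k_i}/z_i)_{k_i}}{(d_1Z,d_2Z,d_3Z,d_4Z)_n}.$$

**Theorem 5.** *In each of the four types,*
$$\sum_i\pi_i=1\qquad\text{and}\qquad\Big(\sum_i\pi_iT_i\Big)^n=\sum_{|k|=n}P_k\,T^k.$$

*Proof.* Each factor in the left column below, attached to a step in direction $i$, has the same product along every path from $0$ to $k$.

| Step factor | Product along the path |
|---|---|
| $f(z_i)$ | $f^{(k)}$ |
| $f(Z)$ | $\prod_{m=0}^{n-1}f(Zq^m)$ |
| $\prod_{j\ne i}\theta(z_iz_j)$ | $\Pi_k$ |
| $\prod_{j\ne i}\theta(cZ/z_j)$ | $\prod_j(cZ/z_j)_{n-k_j}$ |

The weights of type G are those of (4.1), with $c=B$, multiplied by such factors. The weights of types A, D and Q are those of (4.2) multiplied by such factors or their inverses, with $c=\varepsilon$ for Q. Reading off the right column gives the stated $P_k$.

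It remains to prove $\sum_i\pi_i=1$.

*Type A.* This is (2.1) with $y=z$ and $\lambda=cZ$.

*Type Q.* In the identity $\sum_i\pi_i=1$ of type A, put $\alpha_l=z_l$ for $l\le r$ and $\alpha_{r+1}=\varepsilon/Z$, so that $c=\varepsilon$. Then use $\theta(\varepsilon z_i/Z)/\theta(\varepsilon Z/z_i)=-\varepsilon z_i/Z$.

*Type D.* Use Gustafson's identity [RS, (2.4)],
$$\sum_{i=1}^{r+1}\frac{z_i\prod_{l=1}^{r-1}\theta(z_i\alpha_l^\pm)}{\prod_{j\le r+1,\,j\ne i}\theta(z_iz_j^\pm)}=0,$$
with $z_{r+1}=cZ$. By (1.1), the $i$-th term divided by the last term is $-\pi_i$.

*Type G.* Use [R2, Lemma 3.2]: if $b_1b_2b_3b_4Z^2=1$, then
$$\sum_i\frac{\prod_{s=1}^4\theta(b_sz_i)}{z_i}\prod_{j\ne i}\frac{\theta(z_iz_j)}{\theta(z_i/z_j)}=
\begin{cases}\theta(Zb_1,Zb_2,Zb_3,Zb_4)/Z,&r\text{ odd},\\ \theta(Z,Zb_1b_2,Zb_1b_3,Zb_1b_4)/(Zb_1),&r\text{ even}.\end{cases}$$
By (1.1), the right side equals $-b_4\,\theta(d_1Z,\dots,d_4Z)$, while $\theta(b_4z_i)/z_i=-b_4\,\theta(BZ^2/z_i)$. Dividing by the right side gives the claim. ∎

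Path-independent factors do not affect commutation relations. So the operators $X_i=\pi_iT_i$ of type G satisfy the relations of $\mathcal A_{q^2}$, with $a_i=BZ^2/(qz_i)$. Those of types A, D and Q satisfy the relations of $\mathcal A_{1/q}$, with $a_i=1/(cq^3Zz_i)$.

The next proof extends the path-counting proof of the Chaundy–Bullard identity in [KS, HKKS].

**Theorem 6.** *Let $\Lambda\subset\mathbb N^r$ be a finite nonempty order ideal for the coordinatewise order. In each of the four types,*
$$\sum_{k\in\Lambda}\ \sum_{i:\ k+e_i\notin\Lambda}P_k(z)\,\pi_i(zq^k)=1.$$
*In particular, $\sum_{|k|=n}P_k=1$.*

*Proof.* Give the edge $k\to k+e_i$ the value $P_k(z)\pi_i(zq^k)$. By Theorem 5, the edges leaving $k$ have total value $P_k$. The edges entering $k$ also have total value $P_k$, if $k\ne0$.

Hence the edges starting in $\Lambda$ have total value $\sum_{k\in\Lambda}P_k$. Those ending in $\Lambda$ have total value $\sum_{k\in\Lambda}P_k-P_0$, and they all start in $\Lambda$. The difference is $P_0=1$. For the last statement, take $\Lambda=\{k:|k|<n\}$ when $n\ge1$. ∎

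### Proof of Theorem 3

In the identity $\sum_{|k|=n}P_k=1$ of type Q, substitute
$$\frac1{(b)_{n-k_i}}=(-bq^{n-1})^{k_i}\,q^{-\binom{k_i}2}\,\frac{(q^{1-n}/b)_{k_i}}{(b)_n}\quad\text{with }b=\frac{\varepsilon Z}{z_i},\qquad (\varepsilon Zq^{k_i}z_i)_{n-k_i}=\frac{(\varepsilon Zz_i)_n}{(\varepsilon Zz_i)_{k_i}}.$$
The monomials combine to
$$(-\varepsilon/Z)^n\,q^{-\binom n2}\,(-\varepsilon Zq^{n-1})^n=q^{\binom n2}.$$
Inserting the first form of $K_k$ gives Theorem 3. ∎

### Other cases of Theorem 6

For types A, D and G, the identity $\sum_{|k|=n}P_k=1$ is, respectively, Rosengren's type A summation, his type D summation in the simplex form given in [RW], and the elliptic Gustafson–Rakha summation [R2, Theorem 3.1]. When $\Lambda$ is a box, Theorem 6 gives $r$-variable elliptic Chaundy–Bullard identities.

In type D with $r=2$, rename $(z_1,z_2,cZ,\alpha_1)$ as $(a,b,c,x)$. The step weights then become exactly the weights $h(i,j)$ and $1-h(i,j)$ of [HKKS], and the box case is [HKKS, Theorem 1.1].

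So type D is the higher rank version of the path model behind the binomial theorem of [HKKS]. Its coefficient formula is equivalent to [IN, Theorem 2.1]. By (3.3), its convolution gives the type A summation. Applying it to the constant function $1$ gives the type D summation instead.

## 5. Walks of type C

Let $N\in\mathbb N^r$ and $n=|N|$. Let $x_1,\dots,x_r,b_1,b_2,b_3$ be generic, and define $b_4$ by $b_1b_2b_3b_4=q^{n+1}$. With $\Delta^{\mathrm C}(x)=\prod_i\theta(x_i^2)\prod_{i<j}x_j\theta(x_ix_j^\pm)$, put
$$U_k=q^{|k|}\frac{\Delta^{\mathrm C}(xq^k)}{\Delta^{\mathrm C}(x)}\prod_{i=1}^r\prod_{s=1}^4\frac{(b_sx_i)_{k_i}}{(qx_i/b_s)_{k_i}}\prod_{i,j=1}^r\frac{(q^{-N_j}x_i/x_j,\ x_ix_j)_{k_i}}{(qx_i/x_j,\ q^{N_j+1}x_ix_j)_{k_i}},$$
$$V=\frac{\prod_{i,j}(qx_ix_j)_{N_i}}{\prod_{i<j}(qx_ix_j)_{N_i+N_j}}\cdot\frac{(q/(b_1b_2),\,q/(b_1b_3),\,q/(b_2b_3))_n}{\prod_i(qx_i/b_1,\,qx_i/b_2,\,qx_i/b_3,\,q^{-N_i}b_4/x_i)_{N_i}}.$$
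Rosengren's type C summation [R1, Theorem 7.1], in the normalization of [RW], states that $\sum_{0\le k\le N}U_k=V$.

Consider the weights of type G in $2r$ variables, with starting point
$$z=(x_1,\dots,x_r,\ q^{-N_1}/x_1,\dots,q^{-N_r}/x_r),\qquad\text{so that } Z=q^{-n}.$$
Read a step in direction $i$ as $+e_i$, and a step in direction $r+i$ as $-e_i$. This assigns a weight to every $n$-step walk in $\mathbb Z^r$ that starts at the origin.

**Theorem 7.** *Every $n$-step walk of nonzero weight has exactly $N_i$ steps parallel to the $i$-th axis, for each $i$. For $0\le k\le N$, the total weight of the $n$-step walks ending at $2k-N$ is $U_k/V$. Consequently $\sum_{0\le k\le N}U_k=V$.*

*Proof.* The denominators in the first $n$ steps have the form $\theta(q^jz_a/z_c)$ with $a\ne c$, or $\theta(d_sq^{m-n})$ with $0\le m<n$. None of them vanishes, so Theorems 5 and 6 can be specialized to this $z$.

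After $N_i$ steps parallel to the $i$-th axis, the current coordinates $i$ and $r+i$ have product $1$. Then both $\pi_i$ and $\pi_{r+i}$ contain the factor $\theta(1)=0$. Since $n=\sum_i N_i$, the first assertion follows.

The total weight in the second assertion is therefore $P_{(k,N-k)}$. We compute its ratios in $k$ and its value at $k=0$.

*Ratios.* Let $l\in\mathbb N^{2r}$ with $|l|=n-1$, and let $y=zq^l$. Use (2.2), (1.1) and $BZ^2q^{n-1}=1/b_4$. They show that $P_{l+e_a}$ is a factor independent of $a$ times
$$R_a=\frac{\prod_{s=1}^4\theta(b_sy_a)}{y_a\prod_{c=1}^{2r}\theta(qy_a/z_c)}\prod_{c\ne a}\frac{\theta(qy_a/y_c,\ y_ay_c)}{\theta(y_a/y_c)}.$$

Suppose $k_i<N_i$, and take $l=(k,\,N-k-e_i)$. Put $u_j=x_jq^{k_j}$ and $u=u_i$. Then $y_j=u_j$ for all $j\le r$, $y_{r+j}=1/u_j$ for $j\ne i$, and $y_{r+i}=1/(qu)$.

For $a\in\{i,r+i\}$ and $j\ne i$, the factors $c=j$ and $c=r+j$ in the last product combine to $\theta(qy_au_j^\pm)$. Hence
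$$R_i=\frac{\theta(1/q,\ q^2u^2)}{u\,\theta(qu^2)}\cdot\frac{\prod_s\theta(b_su)\prod_{j\ne i}\theta(quu_j^\pm)}{\prod_c\theta(qu/z_c)},$$
$$R_{r+i}=\frac{\theta(1/q,\ u^2)}{qu\,\theta(qu^2)}\cdot\frac{\prod_s\theta(qu/b_s)\prod_{j\ne i}\theta(uu_j^\pm)}{\prod_c\theta(uz_c)}.$$
In the second formula we used (1.1). The monomials that arise are
$$qu\cdot\frac{q^{n+1}}{(qu)^4}\cdot u^{2r}q^{-n}\cdot q\cdot u^{2-2r}=\frac1{qu}.$$
It follows that
$$\frac{P_{(k+e_i,\,N-k-e_i)}}{P_{(k,\,N-k)}}=q\,\frac{\theta(q^2u^2)}{\theta(u^2)}\prod_{j\ne i}\frac{\theta(quu_j^\pm)}{\theta(uu_j^\pm)}\prod_{s=1}^4\frac{\theta(b_su)}{\theta(qu/b_s)}\prod_{c=1}^{2r}\frac{\theta(uz_c)}{\theta(qu/z_c)}=\frac{U_{k+e_i}}{U_k}.$$

*The value at $k=0$.* The second form in (1.2) gives
$$K_{(0,N)}=\frac{(q^{-n})_n}{\prod_{i,j}\big(q^{-N_i}/(x_ix_j),\ q^{-N_i}x_j/x_i\big)_{N_i}}.$$
The factors $(q^{-N_i}x_j/x_i)_{N_i}$ cancel against the same factors in $\Pi_{(0,N)}$. The numerator cancels $(d_1Z)_n=(q^{-n})_n$. What remains is
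$$\begin{aligned}
P_{(0,N)}={}&\frac{\prod_{i<j}\big(q^{-N_i-N_j}/(x_ix_j)\big)_{N_i+N_j}}{\prod_{i,j}\big(q^{-N_i}/(x_ix_j)\big)_{N_i}}\\
&\times\prod_i\big(q^{-N_i}b_1/x_i,\ q^{-N_i}b_2/x_i,\ q^{-N_i}b_3/x_i,\ qx_i/b_4\big)_{N_i}\\
&\times\frac1{(q^{-n}b_1b_2,\ q^{-n}b_1b_3,\ q^{-n}b_2b_3)_n}.
\end{aligned}$$

Reverse every factorial using $(q^{-m}a)_m=(-a)^mq^{-\binom{m+1}2}(q/a)_m$. This produces $1/V$ times a monomial. With $\sigma=\sum_i\binom{N_i+1}2$ and $\tau=\binom{n+1}2$, the three lines contribute, respectively,
$$(-1)^nq^{2\sigma-\tau}\prod_ix_i^{2N_i},\qquad (B/b_4)^nq^{-2\sigma}\prod_ix_i^{-2N_i},\qquad(-1)^nB^{-2n}q^{3\tau}.$$
Their product is $(Bb_4)^{-n}q^{2\tau}=1$.

Thus $P_{(0,N)}=1/V$. Together with the ratios, this gives $P_{(k,N-k)}=U_k/V$. By Theorem 6, these total weights add up to $1$. ∎
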